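\documentclass[oneside, 12pt]{amsart}

\usepackage{amssymb, amsmath, mathrsfs}
\usepackage{booktabs}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shV}{\mathscr{V}}
\newcommand{\foC}{\mathfrak{C}}
\newcommand{\foD}{\mathfrak{D}}
\newcommand{\foF}{\mathfrak{F}}
\newcommand{\foG}{\mathfrak{G}}
\newcommand{\foM}{\mathfrak{M}}
\newcommand{\foY}{\mathfrak{Y}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\primid}{\mathfrak{p}}
\newcommand{\idealj}{\mathfrak{j}}
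\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Ramification and Enriques surfaces]
      {The ramification needed to lift Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complete discrete valuation rings of mixed characteristic over which a given
Enriques surface in characteristic two lifts. The only condition is that the ramification index is at least
a number $e$ depending on the surface. For classical surfaces this number is $1,2,3$ or $5$, according as the surface is
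non-exceptional or exceptional of type $\tE_6,\tE_7,\tE_8$. For supersingular surfaces it is $2,3,4$ or $6$.
This answers a question of Liedtke. We also find the equation for the base of the miniversal deformation,
except in type $\tE_8$, where we find its initial form. The proofs combine the invariant theory of orthogonal groups
over $\FF_2$ with the computation of an eigenvalue of the global vector field.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic two, $W$ its ring of Witt vectors,
and $Y$ an Enriques surface over $k$. Liedtke \cite{Liedtke} proved that $Y$ lifts to characteristic zero.
Ramification is unnecessary unless $Y$ belongs to one of two overlapping classes.
The first consists of the \emph{supersingular} surfaces, which have $\Pic^\tau_Y=\alpha_2$.
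The second consists of the \emph{exceptional} surfaces of Ekedahl and Shepherd-Barron \cite{ES}.
These have a genus-one fibration with a half-fiber of type $\tE_6$, $\tE_7$ or $\tE_8$ and a smooth rational two-section.
Each of the three types occurs among classical and among supersingular surfaces (\cite{ES}, \cite{Salomonsson}).
In connection with \cite{Liedtke}, Theorem 4.10, Liedtke asked \emph{how much ramification is needed to lift
exceptional and supersingular Enriques surfaces}.

The question concerns the base ring $A$ of the miniversal deformation, and the following was known.
Supersingular surfaces with an ample Cossec--Verra polarization lift to $W[\sqrt{2}]$, and their deformation
spaces have normal crossings modulo two \cite{Liedtke}.
Ekedahl, Hyland and Shepherd-Barron \cite{EHS} showed that for every supersingular surface, $A$ is a regular ring of the form
$W[[t_1,\ldots,t_{12}]]/(2-FG)$, and they asked about the exceptional case.
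They also proved that every Enriques surface has a lifting whose ramification index divides $2^9N$,
for some $N\in\{192,128,60,56,40,9\}$.
Shepherd-Barron (\cite{SB}, Theorem 7.1) related $A$ to Weyl group covers.
Schr\"oer \cite{Schroeer} then showed that $A$ is always regular, and that its \emph{absolute ramification index}
$$
e(A)=\sup\{i\mid 2\in\maxid_A^i\}
$$
is at least two precisely when $Y$ is exceptional or supersingular.

The goal of this paper is to compute this index, and thereby to answer Liedtke's question completely.

\begin{maintheorem}
(See \ref{lifting}.)
The number $e=e(A)$ is given by the following table:
$$
\begin{array}{lcccc}
\toprule
 & \text{\rm non-exceptional} & \tE_6 & \tE_7 & \tE_8\\
\midrule
\text{\rm not supersingular} & 1 & 2 & 3 & 5\\
\text{\rm supersingular}     & 2 & 3 & 4 & 6\\
\bottomrule
\end{array}
$$
The surface $Y$ lifts to a given complete discrete valuation ring of characteristic zero with residue field $k$ if and only if
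the ramification index of that ring is at least $e$.
\end{maintheorem}

In particular, every Enriques surface lifts to $W[\sqrt[6]{2}]$, and six is the best possible bound.
Behind this lies a description of the ring $A$ itself. Consider the forms $f_1=x_1$ and
\begin{gather*}
f_2=\sum_{i=1}^4x_iy_i,\qquad f_3=z^3+\sum_{i=1}^4x_iy_i(x_i+y_i+z),\\
f_5=\sum_{i=1}^5x_iy_i(x_i^3+y_i^3)+\sum_{i=1}^5x_iy_i\cdot\sum_{j=1}^5x_jy_j(x_j+y_j),
\end{gather*}
where $x_i,y_i,z$ stand for distinct variables among $t_1,\ldots,t_{11}$.
Throughout, we put $d=1$ if $Y$ is non-exceptional, and $d=2,3,5$ if it is exceptional of type $\tE_6,\tE_7,\tE_8$, respectively.

\begin{maintheorem}
(See \ref{equations}.)
Suppose $Y$ is exceptional or supersingular. Then
$$
A\simeq\begin{cases}
W[[t_1,\ldots,t_{12}]]/(2-f) & \text{if $Y$ is classical;}\\
W[[t_1,\ldots,t_{12}]]/(2-t_{12}f) & \text{if $Y$ is supersingular.}
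\end{cases}
$$
Here $f=f_d$ for $d\leq 3$, whereas for $d=5$ the series $f$ is $f_5$ plus terms of degree at least six.
\end{maintheorem}

So the ring $A$ is known up to isomorphism for all Enriques surfaces not of type $\tE_8$.
For that type we do not know whether the higher terms can be removed. They play no role for liftability.

The idea for exceptional surfaces is as follows. There is a four-dimensional regular subscheme $Z\subset\Spec(A)$ whose general
point is an exceptional surface of type $\tE_6$. Schr\"oer's theorem, applied at the generic point, shows that
the element $2\in A$ vanishes doubly along $Z$. Flops in $(-2)$-curves give automorphisms of $A$, a
construction going back to Burns and Rapoport \cite{BR} and Artin \cite{Artin74}, and developed in all characteristics in \cite{SB}.
They move $Z$ around, and this forces $e(A)$ to be large.
In the other direction, the larger $e(A)$ is, the farther the global vector field of $Y$ extends over $\Spec(A)$.
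We bound this by computing its eigenvalue on the normal bundle of one curve, as a function on $Z$.
The two estimates coincide.

\medskip
The paper is organized as follows. Section \ref{Miniversal} collects the required facts on the miniversal deformation.
Section \ref{Supersingular} treats the non-exceptional supersingular surfaces, by means of $p$-curvature.
In Sections \ref{Roots} and \ref{Locus} we construct the automorphisms of $A$ and the subscheme $Z$.
Section \ref{Eigenvalue} contains the upper bound for $e(A)$, and Section \ref{Invariants} the lower bound.
The main results are deduced in Section \ref{Equations}.

%===========================================================
\section{The miniversal deformation}
\label{Miniversal}

Let $Y$ be an Enriques surface over $k$. It is called ordinary, classical or supersingular if $\Pic^\tau_Y$ is
$\mu_2$, $\ZZ/2\ZZ$ or $\alpha_2$, respectively. We refer to \cite{CD} for the basic theory.
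The miniversal formal deformation over $W$ comes from a smooth projective family $\foY\ra\Spec(A)$ of Enriques surfaces,
and $\Pic^\tau_{\foY/A}$ is finite and flat of order two (\cite{Liedtke}, Section 4 and \cite{EHS}, Section 4).
In particular, $\omega_{\foY/A}^{\otimes2}$ is trivial. Our starting point is \cite{Schroeer}, Proposition 7.1 and Theorem 7.2:

\begin{theorem}[Schr\"oer]
\label{schroeer}
If $Y$ is neither exceptional nor supersingular, then $A=W[[t_1,\ldots,t_{10}]]$.
Otherwise the numbers $h^i(\Theta_Y)$ are $1,12,1$, the surface does not lift to $W/4W$,
and $A$ is a twelve-dimensional regular ring, flat over $W$, with $e(A)\geq2$.
\end{theorem}

\emph{Until Section \ref{Equations} we assume that $Y$ is exceptional or supersingular.}
Then $Y$ is not ordinary. Put $\maxid=\maxid_A$, $e=e(A)$ and $T=H^1(Y,\Theta_Y)$. Since $2\in\maxid^2$, we have $\maxid/\maxid^2=T^\vee$.
So each non-zero $r\in A$ has an order $\ord(r)$ and an initial form $\ini(r)$, which is a homogeneous polynomial on $T$.
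Given any regular system of parameters $t_1,\ldots,t_{12}\in A$ and any power series $g$ with $g(t)=2$ and without terms of degree less than two,
we have
\begin{equation}
\label{presentation}
A=W[[t_1,\ldots,t_{12}]]/(2-g),
\end{equation}
because the right side is regular of dimension twelve and surjects onto $A$. We choose $g$ without terms of degree less than $e$.

By the classification of Tate and Oort \cite{TO}, we may write
$$
\Pic^\tau_{\foY/A}=\Spec A[X]/(X^2-bX),\qquad 2=ab.
$$
If $Y$ is classical, we take $b=1$ and $a=2$. If $Y$ is supersingular, then $a,b\in\maxid$.
In this case we fix generators $\omega_0\in H^0(Y,\Omega_Y^2)$ and $\beta\in H^1(Y,\O_Y)$. Serre duality gives $\beta\cup\beta\neq0$.
Write $\Theta_Y=\Omega^1_Y\otimes\omega_Y^{-1}$. No novelty is claimed for the following facts; compare \cite{EHS}, Section 4.

\begin{lemma}
\label{element b}
Suppose $Y$ is supersingular.
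\begin{enumerate}
\item The class $d\beta\in H^1(Y,\Omega^1_Y)$ is non-zero.
\item The element $b$ vanishes in a local quotient ring $S$ of $A$ if and only if $\omega_0$ extends to a relative two-form on $\foY_S$.
\item We have $\ord(b)=1$, and $\ini(b)$ vanishes on $c_1(\shL)\otimes\omega_0^{-1}\in T$ for every invertible sheaf $\shL$.
\end{enumerate}
\end{lemma}

\proof
(i) The group $H^1_{\rm dR}(Y)$ is one-dimensional and spanned by a global one-form (\cite{Illusie}, II.7.3).
So $\beta$ does not survive in the Hodge--de Rham spectral sequence. If $d\beta=0$, then $d_2\beta$ is a non-zero multiple of $\omega_0$.
This gives the contradiction $0=d_2(\beta^3)=\beta^2d_2\beta\neq0$ in $E_2^{2,2}=H^2(Y,\Omega^2_Y)$.

(ii) The complex $R\Gamma(\O_\foY)$ is the sum of $A$ and a complex $b':A\ra A$ in degrees one and two.
For each $S$ the module $H^1(\O_{\foY_S})$ is the Lie algebra of $\Pic^\tau$, hence isomorphic to the annihilator of $b$ in $S$.
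Thus $b'A=bA$, and $b$ vanishes in $S$ if and only if $\beta$ extends. By duality, this happens if and only if $\omega_0$ extends.

(iii) The obstruction to extending $\beta$ to the first-order deformation $\xi\in T$ is the contraction of $\xi$ with $d\beta$, in $H^2(Y,\O_Y)$.
By (i) and Serre duality, this linear form is non-zero. For $\xi=c_1(\shL)\otimes\omega_0^{-1}$ it corresponds to
$d(c_1(\shL)\cup\beta)\in H^2(Y,\Omega^2_Y)$, which vanishes.
\qed

\medskip
Let $D$ be a generator of $H^0(Y,\Theta_Y)$. The complex $R\Gamma(\Theta_{\foY/A})$ has a minimal representative
\begin{equation}
\label{complex}
A\lra A^{\oplus12}\lra A.
\end{equation}
Let $\idealj\subset\maxid$ be the ideal generated by the entries of the first map.
Then $D$ extends over a local quotient ring $S$ if and only if $\idealj S=0$.
The next observation is a variant of the $T^1$-lifting argument \cite{Kawamata}.

\begin{lemma}
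\label{jacobian}
The ideal $\idealj$ is contained in the ideal generated by the $\partial g/\partial t_i$. In particular, $\idealj\subset\maxid^{e-1}$.
\end{lemma}

\proof
The sheaf $\Theta_{\foY/A}$ is isomorphic to its Serre dual, because $\omega_{\foY/A}^{\otimes 2}$ is trivial.
Hence \eqref{complex} is self-dual, and $\idealj$ is also generated by the entries of the second map.
Let $S$ be the quotient of $A$ by the partial derivatives of $g$. The substitutions $t_j\mapsto t_j+\delta_{ij}\epsilon$ define
twelve $W$-algebra homomorphisms $A\ra S[\epsilon]$. They yield classes in $H^1(\Theta_{\foY_S/S})$ that lift a basis of $T$.
So the second map in \eqref{complex} vanishes over $S$.
\qed

\medskip
Finally, let $\Gamma\subset Y$ be the \emph{conductrix}. This effective divisor, possibly zero, measures the non-normality of the canonical covering.
We use the following results from \cite{ES}, Sections 2 and 3.
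The space $H^0(Y,\Omega^1_Y)$ is spanned by a form $\eta$ with divisorial zero locus $2\Gamma$, which gives an exact sequence
\begin{equation}
\label{cotangent}
0\lra\O_Y(2\Gamma)\lra\Omega^1_Y\lra\shI\omega_Y(-2\Gamma)\lra0.
\end{equation}
Here $\shI$ is the ideal of a non-empty finite subscheme. The conductrix consists of $(-2)$-curves,
and $Y$ is exceptional if and only if its support is not negative definite.
A supersingular surface is exceptional if and only if $\beta\eta=0$ in $H^1(Y,\Omega^1_Y)$.

%===========================================================
\section{Supersingular surfaces that are not exceptional}
\label{Supersingular}

In this section $Y$ is supersingular. Represent $\beta$ by a \v{C}ech cocycle $\beta_{ij}$.
Frobenius annihilates $\beta$, so $\beta_{ij}^2=\phi_j-\phi_i$ for certain local functions $\phi_i$.
The $d\phi_i$ glue to a non-zero form, which we take as $\eta$.

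\begin{lemma}
\label{twisted}
If $d\beta+c\beta\eta=0$ in $H^1(Y,\Omega^1_Y)$ for some scalar $c\neq0$, then $Y$ is exceptional.
\end{lemma}

\proof
Consider the integrable connection $\nabla=d+c\eta$ on $\O_Y$. By assumption there are local one-forms with
$\nabla\beta_{ij}=\theta_j-\theta_i$. The $\nabla\theta_i$ glue to a global two-form $c'\omega_0$. We first show that $c'=0$.

The Cartier operator $\mathcal{C}$ annihilates $\omega_0$, because it is dual to Frobenius on $H^2(Y,\O_Y)=k\beta^2$.
Consequently the $\mathcal{C}(\phi_i\omega_0)$ glue to a scalar multiple of $\omega_0$.
Choose coordinates $x,y$ at a point in the zero scheme of $\shI$, and write $\phi=\phi_i$ and $\omega_0=u\,dx\wedge dy$.
With subscripts denoting partial derivatives, the two statements on $\mathcal{C}$ become
$$
u_{xy}=0\quadand(\phi u)_{xy}=\mu u^2\quad\text{for some $\mu\in k$}.
$$
The operators $\nabla_x=\partial_x+c\phi_x$ and $\nabla_y=\partial_y+c\phi_y$ commute, and their squares are $c^2\phi_x^2$ and $c^2\phi_y^2$.
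Suppose $c'\neq0$. Then $u=\nabla_xv+\nabla_yw$ for some functions $v,w$. Applying $\nabla_x\nabla_y$ we obtain
$$
c\mu u^2+c^2\phi_x\phi_yu=\nabla_x\nabla_yu\in(\phi_x^2,\phi_y^2).
$$
Evaluation at our point gives $\mu=0$. Now write $\phi_x=sg_1$ and $\phi_y=sg_2$, where $s$ is an equation for $2\Gamma$.
Then $g_1,g_2$ generate $\shI$, hence form a regular sequence, and $g_1g_2\in(g_1^2,g_2^2)$.
This is impossible, as one sees in the associated graded ring of $\shI$.

So $\nabla\theta_i=0$. Hence $(\beta_{ij},\theta_i)$ defines an extension of integrable connections
$$
0\lra(\O_Y,\nabla)\lra\shV\lra(\O_Y,d)\lra0,
$$
whose underlying extension of sheaves has class $\beta$.
Let $\Fr$ be the absolute Frobenius of $Y$. The $p$-curvature $\shV\ra\shV\otimes\Fr^*\Omega^1_Y$ is $\O_Y$-linear and functorial
(\cite{Katz}, Section 5). It vanishes on the quotient, and equals $c^2\Fr^*\eta$ on the subsheaf.
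Thus $\Fr^*\eta:\O_Y\ra\Fr^*\Omega^1_Y$ extends to $\shV$, which means that it sends $\beta$ to zero.
The Frobenius pullback of \eqref{cotangent} shows that this map factors over $\O_Y(4\Gamma)$, and that
the quotient $\Fr^*\Omega^1_Y/\O_Y(4\Gamma)$ has no non-zero global sections.
So $\beta$ already vanishes in $H^1(Y,\O_Y(4\Gamma))$.
It follows that $\Gamma\neq0$, and that $\omega_{4\Gamma}=\O_{4\Gamma}(4\Gamma)$ has a non-zero section. In other words, $h^1(\O_{4\Gamma})\neq0$.
This cannot happen on a negative definite configuration of $(-2)$-curves.
\qed

\begin{proposition}
\label{normal crossing}
If the supersingular surface $Y$ is not exceptional, then $a,b$ are part of a regular system of parameters for $A$.
\end{proposition}

\proof
Suppose not. By Lemma \ref{element b}, the class of $a$ in $\maxid/\maxid^2$ is then a multiple of the class of $b$.
So the quadratic part of $g$ is a square modulo two, and Lemma \ref{jacobian} gives $\idealj\subset\maxid^2$.
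Thus $D$ extends to all first-order deformations, that is, $[D,\xi]=0$ for every $\xi\in T$.

Scale $D$ so that $\iota_D\omega_0=\eta$. Then the Lie derivative $L_D\omega_0=d\eta$ vanishes.
Using $\omega_0$ to identify $\Theta_Y$ with $\Omega^1_Y$, we see that $L_D$ is zero on $H^1(Y,\Omega^1_Y)$.
Since $d\beta\neq0$, there is a class $\gamma$ in this group with $d\gamma\cup\beta=\gamma\cup d\beta\neq0$.
After scaling we have $d\gamma=\beta\omega_0$. Write $\iota_D\gamma=\lambda\beta$ with $\lambda\in k$. Cartan's formula gives
$$
0=L_D\gamma=d\iota_D\gamma+\iota_Dd\gamma=\lambda d\beta+\beta\eta.
$$
If $\lambda=0$ then $\beta\eta=0$, and $Y$ is exceptional. Otherwise Lemma \ref{twisted} gives the same contradiction.
\qed

%===========================================================
\section{Roots and reflections}
\label{Roots}

\emph{In Sections \ref{Roots}--\ref{Invariants} the surface $Y$ is exceptional, classical or supersingular.}
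According to \cite{ES}, Theorem A, an Enriques surface in characteristic two is exceptional if and only if it has a half-fiber $F$ of type $\tE_n$, with $n=6,7,8$,
and a $(-2)$-curve $N$ with $(F\cdot N)=1$. The number $n$ is determined by the conductrix.

Write $C_0$ for the central component of $F$, and $P_i$, $Q_i$, $R_i$ for the components on the three arms, numbered from the center outwards.
We arrange that $N$ meets $P_2$, $R_3$ or $R_5$ for $n=6,7,8$, respectively.
We list multiplicities in the order $(C_0;P_i;Q_i;R_i)$. Again by loc.\ cit., we may choose $F$ and $N$ so that the conductrix is as follows:
\begin{equation}
\label{table}
\begin{array}{lll}
\toprule
n & F & \Gamma\\
\midrule
6 & (3;\,2,1;\,2,1;\,2,1) & (2;\,1,1;\,1,1;\,1,1)\\
7 & (4;\,2;\,3,2,1;\,3,2,1) & (3;\,1;\,2,2,1;\,2,2,1)+N\\
8 & (6;\,3;\,4,2;\,5,4,3,2,1) & (5;\,2;\,3,2;\,4,4,3,3,2)+N\\
\bottomrule
\end{array}
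\end{equation}
For $n=6$ there is no choice for $F$. Indeed, a fibration with a fiber of type $\tE_6$ is elliptic in characteristic two.
By \cite{ES}, Section 3, the elliptic fibration is unique, and $\Gamma$ is supported by one of its half-fibers.

Let $F'$ be the member of $|F+K_Y|$. It is disjoint from $F$ in the classical case, and equal to $F$ in the supersingular case.
Tensoring \eqref{cotangent} with $\omega_Y$ gives a saturated inclusion $\omega_Y(2\Gamma)\subset\Theta_Y$. Since $2\Gamma\geq F$,
the divisorial zero locus of $D$ is
\begin{equation}
\label{divisor D}
\operatorname{div}(D)=2\Gamma-F+F'.
\end{equation}

Let $\Delta=(F+N)_{\rm red}$, and let $L\subset\Num(Y)$ be the lattice spanned by its components.
It is the sum $U\oplus E_n$ of a hyperbolic plane and a root lattice. Its discriminant has absolute value $3$, $2$ or $1$.
These numbers are square-free, so \emph{every sublattice of $\Num(Y)$ isomorphic to some $U\oplus E_m$ is primitive}.

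The curve $\Delta$ is a tree of projective lines, so we may fix a trivialization $\omega_0$ of $\omega_Y|\Delta$.
In the supersingular case we use the restriction of the global two-form.
Let $C$ be a component of $\Delta$, with local equations $s_C$. The polar parts of $\dlog(s_C)\otimes\omega_0^{\pm1}$ are well-defined,
and their coboundaries are classes
$$
\ell_C\in H^1(Y,\Omega^1_Y\otimes\omega_Y)=T^\vee\quadand\delta_C\in H^1(Y,\Omega^1_Y\otimes\omega_Y^{-1})=T.
$$
We extend $\ell$ and $\delta$ linearly to $L\otimes k$. Use local extensions of $\omega_0$ from $\Delta$ to compute the coboundary.
Then one sees that $\delta_{C'}$ restricts to the Chern class of $\O_Y(C')|C$ in $H^1(C,\Omega^1_C)$. Hence
\begin{equation}
\label{pairing}
\ell_v(\delta_{v'})=(v\cdot v')\quad\text{for $v,v'\in L\otimes k$}.
\end{equation}

\begin{proposition}
\label{independent}
The map $\ell:L\otimes k\ra T^\vee$ is injective. If $Y$ is supersingular, its image does not contain $\ini(b)$, and $\ini(b)$ vanishes on the $\delta_v$.
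\end{proposition}

\proof
Suppose $Y$ is supersingular. Then $\delta_C=c_1(C)\otimes\omega_0^{-1}$, and the value of $\ell_C$ on $c_1(\shL)\otimes\omega_0^{-1}$ is $(\shL\cdot C)$.
Since $L$ is primitive in the unimodular lattice $\Num(Y)$, the $\ell_C$ are linearly independent on the span of these classes.
The non-zero form $\ini(b)$ vanishes there, by Lemma \ref{element b}.

Suppose $Y$ is classical. For $n=6,8$ the pairing \eqref{pairing} is non-degenerate. For $n=7$ its radical is spanned by
$\rho=P_1+Q_1+Q_3$. If $\ell_\rho=0$, the corresponding polar part comes from a global section, whence $h^0(\Theta_Y(\rho))\geq2$.
As $2\Gamma>\rho$, the sequence \eqref{cotangent} shows that the divisor
$$
\operatorname{div}(D)+\rho=F'+(2;\,1;\,2,2,2;\,1,2,1)+2N
$$
has $h^0\geq2$. Subtract the curves $Q_3,Q_2,Q_1,C_0,R_2,N$ in this order. At each step the divisor is negative on the curve in question,
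so $h^0$ does not change. We arrive at $F'+\Delta$. In the same way we remove the leaves of the tree $\Delta$ one at a time, with $N$ last.
This leaves $F'$, which has $h^0=1$, a contradiction.
\qed

\medskip
By a \emph{root} we mean either the curve $N$, or a divisor $0<G<F$ with $G^2=-2$.

\begin{lemma}
\label{root equation}
For each root $G$, the connected component of the Hilbert scheme of $\foY/A$ containing $G$ is a closed subscheme $\Spec(A/r_GA)$.
The class of $r_G$ in $T^\vee$ is a non-zero multiple of $\ell_G$.
\end{lemma}

\proof
For $G<F$, the sections of $\omega_G$ are the sections of $\omega_F\simeq\O_F$ that vanish on $F-G$. Since $h^0(\O_F)=1$, we get $h^1(\O_G)=0$.
Hence $h^0(\O_G)=1$, and invertible sheaves on $G$ are determined by their degrees. The same holds for $N$.
So $\omega_0$ extends to a trivialization of $\omega_Y|G$, which identifies the normal sheaf $\shN_G$ with $\omega_G$. Thus $h^0(\shN_G)=0$ and $h^1(\shN_G)=1$.

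The Hilbert scheme is therefore unramified over the complete ring $A$ at $G$, and the component is a closed subscheme of $\Spec(A)$.
Its ideal is principal, because the obstruction space is one-dimensional. Its tangent space is the kernel of $T\ra H^1(G,\shN_G)=k$.
Write $G=\sum m_CC$. The map $\Theta_Y\ra\shN_G=\O_Y(G)/\O_Y$ is contraction with $\dlog(s_G)=\sum m_C\dlog(s_C)$.
So the above linear form is $\sum m_C\ell_C=\ell_G$. It is non-zero by Proposition \ref{independent}, because $G\notin2L$.
\qed

\medskip
The following is a case of the Weyl group action on simultaneous resolutions (\cite{BR}, \cite{Artin74}, \cite{SB}).
We give the computation, because we need the exact linear part.

\begin{proposition}
\label{reflection}
For each component $C$ of $\Delta$, there is a $W$-automorphism $\sigma_C$ of $A$ that acts on $T$ by
$\xi\mapsto\xi+\ell_C(\xi)\delta_C$.
\end{proposition}

\proof
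Let $U_t$ be the family obtained by gluing two affine planes, with coordinates $(x,u)$ and $(y,u^{-1})$, along $y=u^2x+tu$.
With $z=xu$, this is a simultaneous resolution of $xy=z(z+t)$. The formal completion $\hat{Y}$ along $C$ is the completion of $U_0$
along its exceptional curve. We scale the coordinates so that $dx\wedge du$ restricts to $\omega_0$ on $C$.

Filtering by powers of the ideal of $C$, one sees that $H^1(\hat{Y},\Theta)=H^1(C,\shN_C)$ is one-dimensional.
The Kodaira--Spencer cocycle $u^{-1}\partial_x$ of our family contracts with $dx\wedge du$ to $du/u$, the canonical generator of $H^1(C,\Omega^1_C)$.
So the family is versal, and the completion of $\foY$ along $C$ is the completion of $U_t$, for some $t\in\maxid$ with linear part $\ell_C$.

Let $S$ be an Artinian quotient of $A$. Contracting $C$ in $\foY_S$ gives a flat deformation of a normal surface \cite{Wahl},
with complete local ring $S[[x,y,z]]/(xy-z(z+t))$ at the singular point.
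This ring has the involution $z\mapsto-z-t$, which is the identity modulo $\maxid$, as the characteristic is two.
Pull back the resolution along the involution, and glue it to the complement of the singular point (formal gluing, \cite{MB}).
These flops form a new formal deformation of $Y$ over $A$. By versality it is induced by an endomorphism $\sigma_C$ of $A$.

For a first-order deformation $\xi$, the involution is $1+\epsilon\ell_C(\xi)\partial_z$. So the flop changes $\xi$ by $\ell_C(\xi)$ times the coboundary of the polar part of
$\partial_z=x^{-1}\partial_u$. Its contraction with $dx\wedge du$ is $dx/x$, so this coboundary is $\delta_C$.
The resulting map on $T$ is bijective, because $\ell_C(\delta_C)=0$. Hence $\sigma_C$ is an automorphism.
\qed

\medskip
Let $\Sigma$ be the group generated by the $\sigma_C$. Every root $G$ is conjugate to a component of $\Delta$ under the Weyl group of $L$.
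By \eqref{pairing}, the image of $\Sigma$ in $\operatorname{GL}(T)$ thus contains the transvections
$s_G(\xi)=\xi+\ell_G(\xi)\delta_G$. The group $\Sigma$ fixes $2\in A$, and it fixes $\ini(b)$ by Proposition \ref{independent}.
Therefore \emph{the form $\ini(a)$ is $\Sigma$-invariant}.

%===========================================================
\section{The exceptional locus}
\label{Locus}

The six curves $C_0,P_1,Q_1,Q_2,R_1,R_2$ form a configuration of type $E_6$. Its highest root is
$H=3C_0+2P_1+2Q_1+Q_2+2R_1+R_2$. The difference $M=F-H$ is a root in our sense. For $n=6,7,8$ it is
\begin{equation}
\label{root M}
P_2,\qquad(1;\,0;\,1,1,1;\,1,1,1),\qquad(3;\,1;\,2,1;\,3,3,3,2,1),
\end{equation}
respectively. Among the six curves, $M$ has intersection number one with $P_1$, and zero with the others. Moreover, $(M\cdot N)=1$.
The six curves, together with $M$ and $N$, form a basis of a primitive sublattice $\Lambda\simeq U\oplus E_6$ of $L$.

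Let $I\subset A$ be the ideal generated by the corresponding eight elements $r_G$. By Proposition \ref{independent}, they are part of a regular system of parameters.
So
$$
Z=\Spec(A/I)
$$
is regular of dimension four. Its tangent space $T_Z$ is the common kernel of the $\ell_v$ with $v\in\Lambda$.
If $Y$ is supersingular, $b$ has order one on $Z$.

The eight roots extend to relative effective Cartier divisors on $\foY_Z$, hence so does $F=H+M$.
We write $\foC_0$, $\foM$, $\foF$ for the extensions of $C_0$, $M$, $F$, and keep the names of the other curves.
For $\primid\in Z$, the subscript $\primid$ denotes geometric fibers.

\begin{proposition}
\label{fibers}
Each $\primid\in Z$ has residue characteristic two, the surface $Y_\primid$ is exceptional, and $F_\primid$ is a half-fiber of some type $\tE_m$.
The prime $\primid\subset A/I$ has height at least $m-6$. In particular, the generic fiber has type $\tE_6$.
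\end{proposition}

\proof
The effective divisor $F_\primid$ is nef, because $F$ is. It is isotropic, and has intersection number one with the $(-2)$-curve $N$.
So it is a half-fiber. It contains a configuration of type $E_6$, hence has type $\tE_m$.
Such multiple fibers do not exist in characteristic zero, and in characteristic two they make $Y_\primid$ exceptional.

The components of $F_\primid$, together with $N$, specialize to $m+2$ roots $G$ on $Y$. They span a sublattice $U\oplus E_m$ of $L$, which is primitive.
By Lemma \ref{root equation} and Proposition \ref{independent}, the corresponding $r_G$ lie in $\primid$ and are part of a regular system of parameters for $A$.
This gives the bound on the height.
\qed

\begin{proposition}
\label{double vanishing}
We have $\idealj\subset I$, and both $2$ and $a$ lie in $I^2$.
\end{proposition}

\proof
The generic fiber over $Z$ has a non-zero vector field. So the first map in \eqref{complex} vanishes at the prime $I$.

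Suppose $2\notin I^2A_I$. Dividing the regular ring $A_I$ by seven suitable parameters, we get a discrete valuation ring with uniformizer $2$,
whose residue field is the function field $K$ of $Z$. It maps to the ring of Witt vectors of $K^{\rm alg}$.
So the exceptional surface over $K^{\rm alg}$ lifts to the Witt vectors, contradicting Theorem \ref{schroeer}.
Since $I^2$ is $I$-primary and $b\notin I$, both $2=ab$ and $a$ lie in $I^2$.
\qed

%===========================================================
\section{The eigenvalue of the vector field}
\label{Eigenvalue}

Let $\foD$ be an extension of $D$ over $A/\idealj$. The curve $\foC_0$ is defined over the quotient $\bar{S}=A/(\idealj+rA)$, where $r=r_{C_0}$.
The automorphism $1+\epsilon\foD$ over $\bar{S}[\epsilon]$ preserves this curve, by Lemma \ref{root equation}.
It acts on the free module $H^1(\foC_0,\shN)$ of rank one by $1+\epsilon w$, for some \emph{eigenvalue} $w\in\bar{S}$.
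Since $\idealj+rA\subset I$, we may restrict $w$ to $Z$. We write $\ord_Z$ for the order in the regular local ring $A/I$.

\begin{proposition}
\label{eigenvalue bound}
We have $e\leq2+\ord_Z(w)$.
\end{proposition}

\proof
Set $S=A/(\idealj+r^2A)$, and consider the obstruction
$$
o\in H^1(\foC_0,\shN)\otimes_{\bar{S}}rS\simeq rS
$$
to extending the curve from $\bar{S}$ to $S$. It generates this module, because the curve extends over a quotient of $S$ only if $r$ vanishes there.
By naturality, $o$ is fixed by the automorphism $1+\epsilon\foD$ of $\foY_{S[\epsilon]}$. Hence $wo=0$.
For a representative $\tilde{w}\in A$, Lemma \ref{jacobian} now gives
$$
\tilde{w}r\in\idealj+r^2A\subset\maxid^{e-1}+r^2A.
$$
As $\ord(r)=1$, it follows that $\tilde{w}\in\maxid^{e-2}+rA$.
\qed

\medskip
We next compute $w$ on $Z$. The sheaf $\omega_Y(F)$ has $h^0=1$ and no higher cohomology.
So $F'$ extends to a relative divisor $\foF'$, defined by a section of $\omega_{\foY_Z/Z}(\foF)$.
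The sheaves $\O(\foM)$ and $\O(\foF')$ have degree zero on $\foC_0\simeq\PP^1_Z$, hence are trivial there.
Their canonical sections thus restrict to elements
$$
\varphi,\varphi'\in A/I,
$$
which are well-defined up to units.

\begin{proposition}
\label{product}
On $Z$, the eigenvalue $w$ equals $\varphi\varphi'$ up to a unit.
\end{proposition}

\proof
Consider the relative divisor $\foG=\foF'+\foC_0+Q_2+R_2+\foM$, with closed fiber $G$.
The generic fiber over $Z$ has type $\tE_6$. By \eqref{table} and \eqref{divisor D}, the divisorial zero locus of $\foD$ on it is exactly $\foG$.
Since $\foG$ is flat over the integral scheme $Z$, the vector field $\foD$ vanishes on $\foG$. So $\foD=s_\foG\foD'$ for some
$\foD':\O(\foG)\ra\Theta_{\foY_Z/Z}$. In particular $\foD$ vanishes along $\foC_0$, and $w$ is the scalar by which it acts on the conormal sheaf:
$$
w=\frac{\foD(s_{\foC_0})}{s_{\foC_0}}\Big|_{\foC_0}=\bigl(s_{\foF'}\,s_{Q_2}\,s_{R_2}\,s_\foM\,\foD'(s_{\foC_0})\bigr)\big|_{\foC_0}.
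$$
The curves $Q_2,R_2$ are disjoint from $\foC_0$. It remains to see that the map $\O(\foG)|\foC_0\ra\shN$ induced by $\foD'$ is bijective.
Both sheaves have degree $-2$, so it suffices to check that the map is non-zero at one point of the closed fiber.

By \eqref{table}, \eqref{divisor D} and \eqref{root M}, the curve $P_1$ does not occur in $\operatorname{div}(D)-G$, for any $n$.
So $\foD'$ restricts to a non-zero map $\O_Y(G)|P_1\ra\Theta_Y|P_1$. The source has degree $(G\cdot P_1)=2$, and the normal sheaf of $P_1$ has degree $-2$.
Hence this map is an isomorphism onto $\Theta_{P_1}$. At the point $C_0\cap P_1$, the field $\foD'$ is therefore non-zero and tangent to $P_1$, hence transversal to $C_0$.
\qed

\begin{lemma}
\label{factor b}
The element $\varphi'$ divides $b$ in $A/I$.
\end{lemma}

\proof
If $Y$ is classical, $F'$ is disjoint from $C_0$, and $\varphi'$ is a unit. Suppose $Y$ is supersingular, and let $S$ be the quotient of $A/I$ by $\varphi'$.
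We have $h^0(\O_F)=1$ and $\omega_F\simeq\O_F$. So the sections of $\omega_{\foF_S/S}$ form a free module of rank one, generated by a section without zeros.
The restriction of $s_{\foF'}$ to $\foF_S$ belongs to this module and vanishes on $\foC_0$, hence it is zero.
So $s_{\foF'}/s_\foF$ is a relative two-form on $\foY_S$ that is non-zero on $Y$. By Lemma \ref{element b}, the element $b$ vanishes in $S$.
\qed

\begin{lemma}
\label{factor M}
We have $\ord_Z(\varphi)\leq0,1,3$ for $n=6,7,8$, respectively.
\end{lemma}

\proof
If $F_\primid$ has type $\tE_6$, then $M_\primid$ is disjoint from $C_0$, so $\varphi\notin\primid$. In particular $\varphi\neq0$.
Let $\primid\subset A/I$ be a prime of height one containing $\varphi$. By Proposition \ref{fibers}, the half-fiber $F_\primid$ has type $\tE_7$.
So $M_\primid$ is a reduced chain of seven curves, with $C_0$ in the middle.

Over $S=(A/I)_\primid/(\varphi)$ the section $s_\foM$ vanishes on $\foC_0$, so $\foM-\foC_0$ is a relative effective Cartier divisor.
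It has two connected components. The one containing $Q_1$ has geometric fiber $Q_1+Q_2+C'$, where $C'$ is a component of $F_\primid$ that meets $Q_2$ and none of the other five curves.
Let $G'$ be the specialization of $C'$ to $Y$, and consider the root $G=Q_1+Q_2+G'$. By Lemma \ref{root equation}, the element $r_G$ vanishes in $S$.
The lattice $\Lambda+\ZZ G$ is spanned by the specializations of $N$ and of the components of $F_\primid$. So it is a primitive $U\oplus E_7$, and $\ord_Z(r_G)=1$.
It follows that $\primid$ is generated by $r_G$, and that $\varphi$ vanishes along $\primid$ with multiplicity one.

As $A/I$ is factorial, $\ord_Z(\varphi)$ is at most the number of possible $G'$.
Since $0<G'<F$, this divisor is determined by its image in $E_n=F^\perp/\ZZ F$, where the complement is taken in $L$.
The image is a root whose intersection numbers with the six curves are prescribed, and they define a minuscule weight of $E_6$.
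Recall that the roots of $E_7$ outside $E_6$ restrict to the weights of $27\oplus\overline{27}$, and those of $E_8$ outside $E_6\oplus A_2$ to
the weights of three copies of $27\oplus\overline{27}$. So the number in question is $0,1,3$ for $n=6,7,8$.
\qed

\medskip
We have $e=\ord(a)+\ord(b)$ and $\ord_Z(b)=\ord(b)$. The preceding four results thus combine to:

\begin{theorem}
\label{upper bound}
For exceptional $Y$ we have $\ord(a)\leq d$.
\end{theorem}

%===========================================================
\section{Invariant forms}
\label{Invariants}

We now determine $\ini(a)$. This form is $\Sigma$-invariant and has degree at most $d$.
By Proposition \ref{double vanishing} it \emph{vanishes doubly} on $T_Z$, by which we mean that it lies in the square of the ideal of this subspace.

Let $(V,q)$ be a non-degenerate quadratic space over $\FF_2$, with bilinear form $B$, and let $\Phi$ be the Frobenius map of $V_k=V\otimes k$.
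The orthogonal group $\Orth(V)$ has the classical invariants
$$
q_j(x)=B(x,\Phi^jx),\quad j\geq1,
$$
of degree $2^j+1$; see for example \cite{KMS}. Their differentials are $dq_j=B(dx,\Phi^jx)$, while $dq=B(dx,x)$.

We shall take $V=\Lambda/2\Lambda$, or $V=L/2L$ if $n=8$, with $q(v)=(v\cdot v)/2$.
The first space has Arf invariant one, and the second has Arf invariant zero.
In both cases our roots give a basis of $V$ whose graph is a tree containing $E_6$.
By a theorem of Janssen \cite{Janssen}, the transvections in the members of such a basis generate $\Orth(V)$.
We embed $V_k\subset T$ via $\delta$. By \eqref{pairing}, the common kernel of the $\ell_v$, $v\in V$, is a complement, on which these transvections act trivially.
In this way $\Orth(V)$ becomes a subgroup of the image of $\Sigma$, and functions on $V_k$ become polynomials in the $\ell_v$.

\begin{lemma}
\label{quadratic}
Every $\Orth(V)$-invariant quadratic form $q'$ on $V_k$ is a multiple of $q$.
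In particular, for $n=6$ the form $\ini(a)$ is a non-zero multiple of $q$.
\end{lemma}

\proof
Invariance under the transvection in $v$ means $B'(x,v)=q'(v)B(x,v)$, where $B'$ is the bilinear form of $q'$.
For adjacent basis vectors this gives $q'(v)=B'(v,v')=q'(v')$. So $q'$ is a constant $c$ on the basis, and $B'=cB$. Thus $q'=cq$.
For $n=6$, the form $\ini(a)$ has degree at most two and vanishes doubly on $T_Z$, so it is a quadratic form on $V_k$.
\qed

\medskip
Now let $n=7$ and $V=\Lambda/2\Lambda$, so that $T=V_k\oplus T_Z$. Recall that $\rho=P_1+Q_1+Q_3$ spans the radical of $L/2L$.
The linear form $z=\ell_\rho$ vanishes on $V_k$, and is non-zero by Proposition \ref{independent}.
We choose coordinates $z,s_1,s_2,s_3$ on $T_Z$, and write $x$ for the component in $V_k$. For each $v\in V$ with $q(v)=0$, consider the subspace
$$
T_v=\{x=zv\}\subset T.
$$
Then $T_0=T_Z$. The vector $v_0=P_1+Q_1\in V$ is non-zero, and has $q(v_0)=0$. Since $Q_3=\rho+v_0$ modulo $2L$ and $\delta_\rho\in T_Z$, the transvection $s_{Q_3}$ acts on $(x,z)$ by
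\begin{equation}
\label{extra reflection}
x\longmapsto x+(B(x,v_0)+z)v_0,\qquad z\longmapsto z.
\end{equation}
It sends $T_0$ to $T_{v_0}$. With Witt's Theorem we conclude that \emph{every $T_v$ is a $\Sigma$-translate of $T_Z$}.

\begin{proposition}
\label{cubic}
For $n=7$, the form $\ini(a)$ is a non-zero multiple of $q_1+zq$. This cubic is equivalent to $f_3$.
\end{proposition}

\proof
The form $\ini(a)$ vanishes doubly on all $T_v$. Expand it in monomials in $s_1,s_2,s_3$.
Each coefficient is a form in $(x,z)$ that vanishes doubly at the points $(v,1)$ with $q(v)=0$, and these span $V_k\oplus k$.
A form of degree at most two with this property is zero. So $\ini(a)$ is a cubic in $(x,z)$ alone.
It has the shape $zq'(x)+\psi(x)$, and $q'=cq$ by Lemma \ref{quadratic}.

For $v\in V$ and any $t$, we have $q_1(x+tv)=q_1(x)+t^2B(x,v)+tB(x,v)^2$. From this one checks that $q_1+zq$ is invariant under \eqref{extra reflection}.
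So the difference $\ini(a)-c(q_1+zq)$ is invariant under $\Orth(V)$ and $s_{Q_3}$. It vanishes triply on $T_0$, hence on all $T_v$.
A cubic with a spanning set of triple points is zero.

Finally, the substitution $x\mapsto x+zv$ transforms $q_1+zq$ into
\begin{equation}
\label{substitution}
q_1+z\bigl(q+B(x,v)^2\bigr)+q(v)z^3.
\end{equation}
For $q(v)=1$, the quadratic form in brackets has Arf invariant zero. In hyperbolic coordinates for it, we obtain $f_3$.
\qed

\begin{proposition}
\label{quintic}
For $n=8$ and $V=L/2L$, the form $\ini(a)$ is a non-zero multiple of $q_2+qq_1$. In hyperbolic coordinates this quintic is $f_5$.
\end{proposition}

\proof
Say that a plane in $V$ has \emph{type $i$} if it contains exactly $i$ vectors with $q(v)=1$. By Witt's Theorem, $\Orth(V)$ is transitive on the planes of each type $i=0,1,2,3$.
The orthogonal complement $\Pi\subset V$ of $\Lambda/2\Lambda$ has type three. We have $T=V_k\oplus T'$ and $T_Z=\Pi_k\oplus T'$, where $\Orth(V)$ acts trivially on $T'$.
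Expand $\ini(a)$ in monomials on $T'$. It suffices to prove the following: \emph{an invariant form $\psi$ on $V_k$ of degree at most five that vanishes doubly on $\Pi_k$ is a multiple of $q_2+qq_1$.}

First note that $q_2+qq_1$ has this property. In coordinates $x_1,x_2$ on $\Pi$ we have
$$
q=x_1^2+x_1x_2+x_2^2,\qquad q_1=x_1x_2(x_1+x_2),\qquad q_2=qq_1,
$$
and $x_i^4+qx_i^2+q_1x_i=0$. So both the form and its differential $B(dx,\Phi^2x+q\Phi x+q_1x)$ vanish on $\Pi_k$.

We now restrict $\psi$ to three-dimensional subspaces of $V$, each of which contains seven planes.
Take $\Pi\oplus\FF_2v$, with $v\neq0$ orthogonal to $\Pi$ and $q(v)=0$. It contains four planes of type three, so the restriction of $\psi$ is divisible by a form of degree eight, and vanishes.
The other three planes have type two. Hence $\psi$ vanishes on all planes of type two.
Next take a three-dimensional subspace on which $q$ is the square of a non-zero linear form. It has six planes of type two and one of type zero.
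So $\psi$ vanishes on it, and thus on all planes of type zero.

Finally, take $\Pi\oplus\FF_2v$ with $v$ orthogonal to $\Pi$ and $q(v)=1$, and let $x_3$ be the third coordinate.
The three planes through $v$ have type two. So the restriction of $\psi$ is divisible by $x_3^2x_1x_2(x_1+x_2)$, which is exactly the restriction of $q_2+qq_1$.
After subtracting a multiple of this quintic, we may assume that $\psi$ vanishes on our subspace, which contains planes of type one.

Now $\psi$ vanishes on all planes of $V$. As its degree is less than seven, it vanishes on all three-dimensional subspaces of $V$, tensored with $k$.
These contain all points of $V\otimes\FF_8$. A polynomial of degree less than eight that vanishes at all these points is zero.
\qed

\medskip
For $n=7$ we shall remove the higher terms of $a$, with the help of a symmetry of order three.
Let $\Pi\subset V=\Lambda/2\Lambda$ be the plane spanned by $C_0$ and $P_1$. The product $\tau$ of the corresponding two transvections has order three on $\Pi$.
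It is the identity on $\Pi^\perp\subset V$ and on $T_Z$.

\begin{lemma}
\label{jacobian ideal}
Let $n=7$. Every $\tau$-invariant polynomial on $T$ that vanishes on all $T_v$ lies in the ideal generated by the partial derivatives of $q_1+zq$.
\end{lemma}

\proof
Choose $\FF_2$-linear coordinates $x_1,x_2$ on $\Pi$, and $x_3,\ldots,x_8$ on $\Pi^\perp$. The ideal in question is generated by the $x_i^2+zx_i$ and by $q=q_\Pi+q_{\Pi^\perp}$.
The ring
$$
S=k[x_3,\ldots,x_8,z,s_1,s_2,s_3]/(x_i^2+zx_i)_{3\leq i\leq8}
$$
is reduced. It is the coordinate ring of the union of the subspaces $x=zv'$, for $v'\in\Pi^\perp$.
The quotient of the whole polynomial ring by the eight $x_i^2+zx_i$ is free over $S$, with basis $1,x_1,x_2,q_\Pi$. Its $\tau$-invariants are $S\oplus Sq_\Pi$.
So modulo our ideal, an invariant polynomial is congruent to an element of $S$.
For each $v'\in\Pi^\perp$ there is some $v''\in\Pi$ with $q(v'+v'')=0$. Since the ideal vanishes on $T_{v'+v''}$, our element of $S$ vanishes on $x=zv'$ for all $v'$. Hence it is zero.
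\qed

%===========================================================
\section{Equations and liftings}
\label{Equations}

We can now prove the main results. Recall the forms $f_1,f_2,f_3,f_5$ from the Introduction.

\begin{theorem}
\label{equations}
Let $Y$ be an exceptional or supersingular Enriques surface. Then $A\simeq W[[t_1,\ldots,t_{12}]]/(2-g)$, where $g=f$ if $Y$ is classical, and $g=t_{12}f$ if $Y$ is supersingular.
Here $f=f_d$ for $d\leq3$. For $d=5$, the series $f$ is $f_5$ plus terms of degree at least six.
\end{theorem}

\proof
In light of \eqref{presentation}, we need a regular system of parameters with $a=f(t)$, and with $t_{12}=b$ in the supersingular case.
For $d=1$ this is Proposition \ref{normal crossing}. In the other cases, $\ini(a)$ is a polynomial in the $\ell_v$, and $\ini(b)$ is independent of these linear forms by Proposition \ref{independent}.
So the case $d=5$ follows from Proposition \ref{quintic}, after scaling the variables.

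Suppose $d=2$. Since $a\in I^2$, it is the value of a quadratic form over $A$ on the eight generators of $I$. This form is non-degenerate by Lemma \ref{quadratic}.
As $A$ is complete and $k$ is algebraically closed, it is hyperbolic. So $a=f_2$ for suitable generators of $I$.

Suppose $d=3$. After scaling $x$ and $z$, we have $\ini(a)=q_1+zq$. We proceed in three steps.

\emph{Step 1: lifting the symmetry.} Put $\sigma=\sigma_{C_0}\sigma_{P_1}$. Then $\sigma^3$ is the identity on $\maxid/\maxid^2$, so its iterated squares converge to the identity.
Hence the powers $\sigma^{4^j}$ converge to an automorphism of $A$ of order three with the same linear part. We denote it by $\tau$ again.
If $Y$ is supersingular, the prime element $\tau(b)$ divides $ab$. It does not divide $a$, because $\ini(b)$ does not divide $\ini(a)$.
So $\tau$ preserves the ideal $bA$. By averaging we may assume that $b$ is invariant, and then $a=2/b$ is invariant as well.

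Since three is invertible, we can lift the coordinates $x,z,s$ on $T$ to a regular system of parameters $t$ on which $\tau$ acts $W$-linearly.
In the supersingular case we take $s_3=b$. We also choose an invariant cubic form $\tilde{f}\in W[x,z]$ lifting $q_1+zq$.
Suppose that $a\equiv\tilde{f}(t)$ modulo $\maxid^m$ for some $m\geq4$. The class of the difference in $\maxid^m/\maxid^{m+1}$ is a $\tau$-invariant form $h$ of degree $m$ on $T$.

\emph{Step 2: the form $h$ vanishes on each $T_v$.} There is a $\Sigma$-translate $I_v$ of $I$ with tangent space $T_v$. We have $2\in I_v^2$ and $b\notin I_v$, hence $a\in I_v^2$.
Let $J\subset k[[t]]$ be the preimage of $I_v$ under $k[[t]]\ra A/2A$. The surjection $k[[t]]/J^2\ra A/I_v^2$ is bijective, because both conormal modules are free of rank eight.
So $J^2$ contains a power series
$$
\Psi=q_1+zq+h+\text{terms of degree $>m$}.
$$
Make the substitution $x\mapsto x+zv$, so that $T_v$ becomes $x=0$. By \eqref{substitution}, this merely replaces $q$ in the cubic term by another quadratic form with bilinear form $B$.
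The ideal $J$ then defines a graph $x=\zeta(z,s)$, where $\zeta$ has order $\nu\geq2$.
The derivatives of $\Psi$ with respect to $x$ vanish on the graph. So $z\zeta+\Phi\zeta$ has order at least $m-1$.
Since $\nu+1<2\nu$ for finite $\nu$, this gives $\nu\geq m-2$. On the graph, the cubic term therefore has order at least $2m-3>m$.
As $\Psi$ vanishes there, the restriction of $h$ to $T_v$ is zero.

\emph{Step 3: removing $h$.} By Lemma \ref{jacobian ideal}, the form $h$ is the derivative of $q_1+zq$ along a vector field in the $(x,z)$-directions, whose coefficients are forms of degree $m-2$.
By averaging, the vector field can be chosen $\tau$-invariant, and lifted to an invariant one over $W$. Add its coefficients to the parameters $x,z$.
The new parameters are again equivariant, and they satisfy $a\equiv\tilde{f}(t)$ modulo $\maxid^{m+1}$, because $2m-3>m$.
This process converges, and in the limit $a=\tilde{f}(t)$.

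After a linear change of $x,z$, the form $\tilde{f}$ is congruent to $f_3$ modulo two, by Proposition \ref{cubic}.
Then $f_3(t)=a+2r=a(1+br)$ for some $r\in\maxid$. Dividing $x,z$ by a cube root of the unit $1+br$, we reach $a=f_3(t)$.
\qed

\begin{theorem}
\label{lifting}
Let $Y$ be any Enriques surface over $k$. Then $e(A)=d+1$ if $Y$ is supersingular, and $e(A)=d$ otherwise.
Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$, uniformizer $\pi$ and ramification index $\nu$. Then the following are equivalent:
\begin{enumerate}
\item The surface $Y$ has a projective lifting to $R$.
\item The surface $Y$ lifts to $R/2\pi R$.
\item We have $\nu\geq e(A)$.
\end{enumerate}
\end{theorem}

\proof
If $Y$ is neither exceptional nor supersingular, everything follows from $A=W[[t_1,\ldots,t_{10}]]$.
Otherwise the value of $e=e(A)$ is given by Theorem \ref{equations}. The implication (i)$\Rightarrow$(ii) is trivial.
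A lifting as in (ii) gives a local homomorphism $A\ra R/2\pi R$. So $2$ is a non-zero element in the $e$-th power of the maximal ideal of this ring, and $\nu\geq e$.

Now suppose $\nu\geq e$. We have to solve $g(\pi u)=2$ with $u\in R^{12}$. After division by $\pi^e$, this equation reduces modulo $\pi$ to
$$
g_e(\bar{u})=c,
$$
where $g_e=\ini(2)$, and $c\in k$ is the class of $2/\pi^e$. By Hensel's Lemma it suffices to find a solution at which $dg_e\neq0$.
Suppose first that $c=0$. For $d\geq2$, take $x_1=t_{12}=1$ and all other coordinates zero; there the derivative with respect to $y_1$ is one.
For $d=1$, take $t_{12}=1$ and all other coordinates zero. In particular, $dg_e$ is not identically zero.
For $c\neq0$, take a point where both $g_e$ and $dg_e$ are non-zero, and scale it.
We obtain a homomorphism $A\ra R$, and the pullback of $\foY$ is the desired lifting.
\qed

\medskip
We end with a consequence that can be compared with known examples.
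Suppose $Y$ is supersingular and exceptional, and let a numerically trivial automorphism act on $\beta$ by the scalar $\lambda$.
It acts on $\omega_0$ and on the $\ell_v$ by $\lambda^{-2}$, and on $\ini(b)$, which is a multiple of $d\beta\otimes\omega_0$, by $\lambda^{-1}$.
Since it fixes $\ini(2)=\ini(b)\ini(a)$, we get $\lambda^{2d+1}=1$. The exponents $2d+1=5,7,11$ are the odd orders of the numerically trivial automorphisms
that Katsura, Kond\=o and Martin \cite{KKM} found on supersingular surfaces of these three types.

%===========================================================
\begin{thebibliography}{99}

\bibitem{Artin74}
M.\ Artin:
Algebraic construction of Brieskorn's resolutions.
J.\ Algebra 29 (1974), 330--348.

\bibitem{BR}
D.\ Burns, M.\ Rapoport:
On the Torelli problem for k\"ahlerian K3 surfaces.
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 8 (1975), 235--273.

\bibitem{CD}
F.\ Cossec, I.\ Dolgachev:
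Enriques surfaces I.
Birkh\"auser, Boston, 1989.

\bibitem{EHS}
T.\ Ekedahl, J.\ Hyland, N.\ Shepherd-Barron:
Moduli and periods of simply connected Enriques surfaces.
Preprint, arXiv:1210.0342.

\bibitem{ES}
T.\ Ekedahl, N.\ Shepherd-Barron:
On exceptional Enriques surfaces.
Preprint, arXiv:math/0405510.

\bibitem{Illusie}
L.\ Illusie:
Complexe de de Rham--Witt et cohomologie cristalline.
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 12 (1979), 501--661.

\bibitem{Janssen}
W.\ Janssen:
Skew-symmetric vanishing lattices and their monodromy groups.
Math.\ Ann.\ 266 (1983), 115--133.

\bibitem{KKM}
T.\ Katsura, S.\ Kond\=o, G.\ Martin:
Classification of Enriques surfaces with finite automorphism group in characteristic 2.
Algebr.\ Geom.\ 7 (2020), 390--459.

\bibitem{Katz}
N.\ Katz:
Nilpotent connections and the monodromy theorem: applications of a result of Turrittin.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 39 (1970), 175--232.

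\bibitem{Kawamata}
Y.\ Kawamata:
Unobstructed deformations. A remark on a paper of Z.\ Ran.
J.\ Algebraic Geom.\ 1 (1992), 183--190.

\bibitem{KMS}
P.\ Kropholler, S.\ Mohseni Rajaei, J.\ Segal:
Invariant rings of orthogonal groups over $\FF_2$.
Glasg.\ Math.\ J.\ 47 (2005), 7--54.

\bibitem{Liedtke}
C.\ Liedtke:
Arithmetic moduli and lifting of Enriques surfaces.
J.\ Reine Angew.\ Math.\ 706 (2015), 35--65.

\bibitem{MB}
L.\ Moret-Bailly:
Un probl\`eme de descente.
Bull.\ Soc.\ Math.\ France 124 (1996), 559--585.

\bibitem{Salomonsson}
P.\ Salomonsson:
Equations for some very special Enriques surfaces in characteristic two.
Preprint, arXiv:math/0309210.

\bibitem{Schroeer}
S.\ Schr\"oer:
The Deligne--Illusie Theorem and exceptional Enriques surfaces.
Eur.\ J.\ Math.\ 7 (2021); arXiv:1906.04616.

\bibitem{SB}
N.\ Shepherd-Barron:
Weyl group covers for Brieskorn's resolutions in all characteristics and the integral cohomology of $G/P$.
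arXiv:1711.10439.

\bibitem{TO}
J.\ Tate, F.\ Oort:
Group schemes of prime order.
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 3 (1970), 1--21.

\bibitem{Wahl}
J.\ Wahl:
Equisingular deformations of normal surface singularities I.
Ann.\ of Math.\ 104 (1976), 325--356.

\end{thebibliography}

\end{document}
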